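\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{center}
{\large\bf Formation of Naked Singularities in Closed\\ Four-dimensional String Universes}\\[4mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
We construct closed four-dimensional universes which solve the one-loop
conformal invariance conditions, start from $C^\infty$ data on $S^3$, and form a
naked singularity at a time when their volume is finite and nonzero. An observer
in a region of bounded curvature sees the curvature diverge, and there are no
closed causal curves. From the initial surface onwards, the past of this observer
is known explicitly. It is obtained by nonminimally gauging a boost of a plane
wave which is conformal to all orders. A duality transformation gives a
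Ricci-flat universe on $S^2\times S^1$ with the same properties.

\section{Introduction}

A classical string background is a two-dimensional sigma model whose beta
functions vanish \cite{CFMP}. Gauging a symmetry of one such model often
produces another, and the new spacetime may be singular even though the original
one is smooth. The two-dimensional black hole \cite{W} is the best known
example. It is then natural to ask whether a singularity of this kind can form
from regular data and be seen.

Nappi and Witten raised this question for the closed universe of the coset
$SL(2,R)\times SU(2)/(U(1)\times U(1))$ \cite{NW}. There the candidate for a naked
singularity appears only when the whole universe collapses. The same happens in
the larger class of closed models studied in \cite{GP}, and the regions beyond
the collapse contain closed timelike curves \cite{EGKR}. Mohammedi \cite{M}
added to the coset action terms proportional to the gauge field strength, and
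found metrics which are singular while the volume differs from zero. However,
no dilaton was given for these metrics, the beta function equations were not
solved, and it was not shown that the singularity can be seen.

Naked singularities have since been found in time-dependent black hole and brane
solutions \cite{HH,BHKT,MU}. Their initial surfaces are non-compact, and in
\cite{HH,MU} the singularity moves in from infinity. In general relativity, the
rigorous examples with a scalar field \cite{Chr,Z} or in vacuum \cite{RSR} start
from data of low regularity, while those with smooth data use dust or a fluid
\cite{fluid}. The locally naked singularities of \cite{Cic,CR} have a singular
future light cone; those of \cite{CR}, in three dimensions, arise from $C^3$
data. The exact closed vacuum models of \cite{BH} have their curvature
singularities on a Cauchy horizon at which the universe has collapsed.

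The purpose of this paper is to realize the scenario of \cite{M} in actual
solutions of the string equations. Following Penrose \cite{P}, we call a
singularity naked if a timelike curve of finite length, along which the
curvature diverges, lies entirely in the past of a regular point $p$. We
construct an infinite-dimensional family of solutions of the one-loop equations,
with the metric, antisymmetric tensor and dilaton as the only fields, such that:
\begin{itemize}
\item[(i)] The initial data are $C^\infty$ on a three-sphere, and the spacetime has no
closed causal curves.
\item[(ii)] Their Cauchy development contains closed spacelike slices $\Sigma_T$,
$T<0$. As $T\to0$ the curvature diverges on one circle and the fields stay smooth
elsewhere. The volume tends to a finite nonzero limit, in both the string and
the Einstein frames.
\item[(iii)] The singularity is naked. Moreover, the part of the chronological past
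of $p$ which lies after the initial surface is contained in the Cauchy
development. The observer therefore sees the curvature diverge before meeting
anything which the data fail to determine.
\end{itemize}
We also obtain (i)--(iii) for a Ricci-flat metric, with $S^2\times S^1$ in place of
$S^3$. To our knowledge, no solution with these properties was known, in string
theory or in vacuum gravity.

The local ingredients are not new. The model which we gauge is Ori's time machine
\cite{Ori}, and our slices are adapted from his. The gauged model has the local
form of the dynamical string solution \cite{GLP,BSU,MU}, and the duality between
strings and waves goes back to \cite{HHS}. What is new is the proof that a saddle
point of the harmonic function gives a visible singularity determined by a
compact set of data, and the completion of these data to closed universes.

In section two we carry out the gauging and check the field equations. The light
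rays are studied in section three, where we also give a completely explicit open
universe. The closed universe is constructed in section four and its Ricci-flat
counterpart in section five. The last section discusses the scope of the results.

\section{Nonminimal Gauging of a Plane Wave}

For a four-dimensional model of central charge four, the one-loop conditions on
the metric $G$, the torsion $H=dB$ and the dilaton $\Phi$ are \cite{CFMP}
\be\label{beta}
\begin{gathered}
R_{ij}+2\nabla_i\nabla_j\Phi-\tfrac14H_{ikl}H_j{}^{kl}=0\,,\qquad
\nabla^k(e^{-2\Phi}H_{kij})=0\,,\\
\nabla^2\Phi-2(\nabla\Phi)^2+\tfrac1{12}H^2=0\,.
\end{gathered}
\ee
The nonminimal term of \cite{M} is $\epsilon^{\mu\nu}F_{\mu\nu}X$, where $X$ is a
gauge invariant function of the fields already present. Such a term has no
evident reason to preserve (\ref{beta}). We shall instead take $X$ to be an
independent field. The gauging then becomes a duality transformation \cite{Bu},
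and conformal invariance is inherited from the ungauged model.

Let $h(y,z)$ be a harmonic function and put
\be
W=h(y,z)-t\,.
\ee
The ungauged model has $B=0$, a constant dilaton and the metric \cite{Ori}
\be\label{ori}
dl^2=-2\,dt\,d\theta+W d\theta^2+dy^2+dz^2\,.
\ee
In the coordinates $u=-2e^{-\theta/2}$ and $v=te^{\theta/2}$ this reads
$-2\,du\,dv+4h\,du^2/u^2+dy^2+dz^2$. It is a Ricci-flat plane-fronted wave, and
such waves are conformal to all orders in $\alpha'$ \cite{wave}. The shift of
$\theta$ is a boost in the $(u,v)$ plane. We gauge it with the Lagrangian
\be\label{gauged}
{\cal L}=W D\theta\,\bar D\theta-D\theta\,\bar\partial t-\partial t\,\bar D\theta
+\partial y\bar\partial y+\partial z\bar\partial z+X(\partial\bar A-\bar\partial A)\,,
\ee
where $D\theta=\partial\theta+A$ and $\bar D\theta=\bar\partial\theta+\bar A$.
Integration over $X$ makes the gauge field flat, so (\ref{gauged}) is locally
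equivalent to the conformal model (\ref{ori}).

Let us instead fix $\theta=0$. After an integration by parts, the terms containing
the gauge field are $WA\bar A-A\,\bar\partial(t-X)-\bar A\,\partial(t+X)$. Eliminating
$A$ and $\bar A$ leaves $-W^{-1}\partial(t+X)\,\bar\partial(t-X)$, and the determinant
generates the dilaton \cite{Bu}. Writing $x$ for $X$, which we take to be
periodic, we find in the region $W>0$
\be\label{bg}
G=\frac{-dt^2+dx^2}{W}+dy^2+dz^2\,,\qquad B=\frac{dt\wedge dx}{W}\,,\qquad e^{-2\Phi}=W\,.
\ee

We now check (\ref{beta}) directly. In terms of the Einstein metric
$g=e^{-2\Phi}G$, the scalar $W=e^{-2\Phi}$ and the axion $\chi$, defined by
$H=W^{-2}*_g d\chi$, the equations take the standard form
\be\label{wm}
\begin{gathered}
R_{ij}(g)=\frac{\partial_iW\partial_jW+\partial_i\chi\,\partial_j\chi}{2W^2}\,,\\
W\,\Box W=(\nabla W)^2-(\nabla\chi)^2\,,\qquad \nabla^i(W^{-2}\partial_i\chi)=0\,.
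\end{gathered}
\ee
Let $\zeta=y+iz$ and let $f(\zeta)$ be holomorphic with real part $h$. With a
suitable orientation, (\ref{bg}) becomes
\be\label{core}
g=-dt^2+dx^2+W(dy^2+dz^2)\,,\qquad S\equiv W+i\chi=f(\zeta)-t\,.
\ee
The indices $a,b$ will run over $y,z$, and $|\partial h|^2$ and $\Delta$ will refer to the flat
metric $dy^2+dz^2$. The nonzero components of the Ricci tensor are
\be
R_{tt}=\frac1{2W^2}\,,\qquad R_{ta}=-\frac{\partial_ah}{2W^2}\,,\qquad
R_{ab}=\frac{|\partial h|^2}{2W^2}\,\delta_{ab}\,.
\ee
The Cauchy--Riemann equations give
$\partial_ah\,\partial_bh+\partial_a\chi\,\partial_b\chi=|\partial h|^2\delta_{ab}$, and hence the
first equation of (\ref{wm}). Both sides of the second equal $-1$. The third
reduces to $\partial_a(W^{-2}\partial_a\chi)=0$, which holds because $\Delta\chi=0$ and
$\partial_ah\,\partial_a\chi=0$.

The scalar curvatures in the two frames are
\be\label{curv}
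R(G)=\frac{2W-7|\partial h|^2}{2W^2}\,,\qquad R(g)=\frac{2|\partial h|^2-W}{2W^3}\,.
\ee
Thus $W=0$ is a curvature singularity. For $h=0$ it is an ordinary spacelike big
crunch. We shall see that an arbitrarily weak saddle in $h$ makes it visible.

\section{The Naked Singularity}

Put $r^2=y^2+z^2$. We assume that $h$ is harmonic on the disc $r\le6$, where it
satisfies
\be\label{hyp}
h(\pm y,\pm z)=h(y,z)\,,\qquad h(0,0)=0\,,\qquad 0<\partial_y^2h\le\tfrac1{32}\,,
\ee
and we choose $f(0)=0$. The simplest example is $h=a(y^2-z^2)$ with $0<a\le1/64$.
Write $h_0(y)=h(y,0)$. Since $\partial_z^2h=-\partial_y^2h$, it follows that $h_0'$ is
increasing and that
\be\label{hb}
0<h_0'(y)\le\frac y{32}\quad(y>0)\,,\qquad h(y,z)\ge h_0(y)-\frac{z^2}{64}\,.
\ee
In particular $W>0$ on the whole disc at $t=-1$, which will be the initial time.
The metrics $G$ and $g$ have the same light cones, and we work with $g$.

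We follow two worldlines, both at $x=0$ and $z=0$. The emitter sits at $y=0$ for
$-1\le t<0$. Its length is $1$ in the Einstein frame and $2$ in the string frame,
and along it (\ref{curv}) gives
\be
R(G)=\frac1{|t|}\,,\qquad R(g)=-\frac1{2t^2}\,.
\ee
It therefore ends on the singularity. The observer sits at $y=1$.

The surface $x=z=0$ is fixed by reflections which preserve $g$, so its null curves
are geodesics. The outgoing ones obey $dt/dy=\sqrt W$. Let $W_\delta(y)$ be the
value of $W$ along the ray which leaves the emitter at $t=-\delta$. Then
\be\label{ray}
\frac{dW_\delta}{dy}=h_0'(y)-\sqrt{W_\delta}\,,\qquad W_\delta(0)=\delta\,.
\ee
At a zero of $W_\delta$ with $y>0$ the derivative would be positive, which is
impossible for a function that was non-negative before. Hence the ray never meets
the singularity, and it exists for $0\le y\le 6$. From (\ref{hb}) we have
$W_\delta\le\delta+y^2/64$, so that $\sqrt{W_\delta}\le\sqrt\delta+y/8$. Differentiating
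(\ref{ray}) with respect to $\delta$ then gives
\be\label{E}
0<E_\delta(y)\equiv\frac{\partial W_\delta}{\partial\delta}
=\exp\Big(-\int_0^y\frac{dy'}{2\sqrt{W_\delta}}\Big)\le\Big(1+\frac y{8\sqrt\delta}\Big)^{-4}.
\ee
As $\delta\to0$, the functions $W_\delta$ therefore decrease uniformly to a $C^1$
solution $W_0\ge0$ of (\ref{ray}) with $W_0(0)=0$. The argument just given shows
that $W_0>0$ for $y>0$. This limit is a light ray which leaves the singular point
itself. It is the curve $t=\tau(y)$, where
\be
\tau=h_0-W_0\,,\qquad \tau'=\sqrt{W_0}\,,\qquad\tau(0)=0\,.
\ee

Let $p$ be the point of the observer's worldline with $t=\tau(1)$. It is a regular
point, since $W(p)=W_0(1)>0$, and $W\ge W(p)$ at all earlier points of this
worldline. The ray labelled by $\delta$ reaches the observer at the time
$h_0(1)-W_\delta(1)<\tau(1)$. The whole worldline of the emitter is thus in the past
of $p$, and the singularity is naked. Nor is it hidden by a redshift. The ratio of
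the received to the emitted period is $E_\delta(1)$, which tends to zero.

It remains to show that all this is determined by the initial data. The point
needs a proof, because the surface $W=0$ extends to negative $t$ along the $z$
axis, and might have influenced the observer earlier.

Notice first that $\tau$ is convex. Indeed, suppose that $\sqrt{W_0}>h_0'$ at some
point. Between this point and the last preceding one at which the two are equal,
$W_0$ decreases by (\ref{ray}) while $h_0'$ increases, a contradiction. Hence
$W_0'\ge0$. We extend $\tau$ to an even $C^1$ function and define
\be
N=\tau(y)-\frac{z^2}8-t\,.
\ee
Using (\ref{hb}) and $h_0=\tau+\tau'^2$, we obtain
\be\label{WN}
W\ge\tau'^2+\frac7{64}z^2+N\,,\qquad
g^{ij}\partial_iN\partial_jN=-1+\frac{\tau'^2+z^2/16}W\,.
\ee
So $dN$ is timelike wherever $N>0$, and there $N$ increases towards the past.

Consider a past-directed causal curve starting at a point $o$ of the observer's
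worldline with $-1<t<\tau(1)$. We have $N(o)>0$, and therefore $W\ge N\ge N(o)$ all
along the curve. Its speed in the $(y,z)$ plane, with respect to $t$, is at most
$W^{-1/2}$. We distinguish two ranges of time.

For $t>0$, the inequality $N>0$ implies $|y|>\tau^{-1}(t)$. By convexity and
(\ref{WN}), $\sqrt W\ge\tau'(\tau^{-1}(t))$. The distance covered is at most
$\int_0^{\tau(1)}dt/\tau'(\tau^{-1}(t))=1$.

For $t<0$, we use $z^2<8(\tau-t)$ and $h_0\ge\tau\ge0$ to find
$W\ge\frac78(\tau-t)\ge\frac78|t|$. Integrating the speed, we obtain
\be\label{rb}
r\le2+2\sqrt{8|t|/7}\,.
\ee

As long as $t\ge-1$, the curve is thus confined to the compact regular region
$r\le4.2$, $W\ge N(o)$, where its speed is bounded. If it is inextendible it must
reach $t=-1$. We conclude that the chronological past of $p$, for $t\ge-1$, lies in
the domain of dependence of the solid torus
\be\label{torus}
t=-1\,,\qquad r<5\,.
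\ee
Any initial data which agree with (\ref{core}) on this torus lead to the same
visible singularity.

For $h=a(y^2-z^2)$ the above holds on the whole plane, and $\tau=my^2/2$, where $m$ is
the positive root of $m^2+m/2=a$. On the slices $t=T-r^2/8$ with $T<0$ we have
$W\ge\frac7{64}r^2+|T|$. The induced string metric is then bounded below by
$\frac37(dy^2+dz^2)+dx^2/W$, so these slices are spacelike and complete. The scalar
curvature and the coupling $e^\Phi$ tend to zero at infinity on them. By
(\ref{rb}), every inextendible past-directed causal curve from $o$ eventually
lies below each of these slices. Hence the gauged model (\ref{gauged}) is by
itself an open universe in which a naked singularity forms from complete analytic
data.

\section{The Closed Universe}

We now extend the data on (\ref{torus}) to a closed manifold. Regard $\zeta$ as a
stereographic coordinate on $S^2$ and $x$ as the fibre coordinate of a circle
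bundle. Let $W>0$, $\chi$, $\nu$ and the connection ${\cal A}$ be independent of $x$.
For the spatial metric $q$, the extrinsic curvature $K=\frac12\partial_tq$ and the
velocities, we take
\be\label{data}
\begin{gathered}
q=e^{2\nu}(dy^2+dz^2)+(dx+{\cal A})^2\,,\qquad K=-\frac{e^{2\nu}}{2W}(dy^2+dz^2)\,,\\
\partial_tW=-1\,,\qquad\partial_t\chi=0\,.
\end{gathered}
\ee
With $D$ the covariant derivative of $q$, the constraints of (\ref{wm}) are
\be
D^jK_{ij}-D_i\,{\rm tr}K=-\frac{\partial_iW}{2W^2}\,,\qquad
R(q)+({\rm tr}K)^2-|K|^2=\frac{1+|DW|^2+|D\chi|^2}{2W^2}\,.
\ee
Put $\kappa=-1/(2W)$. The unit Killing vector $\partial_x$ is geodesic and
divergence-free, so $D^jK_{ij}=\partial_i\kappa$, while ${\rm tr}K=2\kappa$. The first
constraint therefore holds identically. In the second,
$({\rm tr}K)^2-|K|^2=1/(2W^2)$ cancels the kinetic term. If we write
$d{\cal A}=Pe^{\nu}dy\wedge dz$, then $R(q)=-e^{-2\nu}(2\Delta\nu+\frac12P^2)$. We are
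left with the single equation
\be\label{con}
P^2=-4\Delta\nu-\frac{|\partial W|^2+|\partial\chi|^2}{W^2}\,,
\ee
which is algebraic in $P$.

Let $h$ be any harmonic function on $r\le8$ which satisfies (\ref{hyp}). We are free
to multiply it by a small positive constant. Choose a smooth cut-off
$\vartheta(r)$, equal to one for $r\le7$ and to zero for $r\ge8$. Choose also a smooth
function $b(r)$, positive for $6<r<9$ and zero elsewhere, with
$\int b^2\,dy\,dz=4\pi$. Let $\mu(r)$ be the radial solution of $\Delta\mu=-b^2$ with
$\mu(0)=0$, and set
\be
W+i\chi=1+\vartheta f\,,\qquad \nu=\mu+\tfrac12\ln W\,.
\ee
We have $\mu=0$ for $r\le6$ and $\mu=-2\ln r+{\rm const}$ for $r\ge9$. Hence
$e^{2\nu}|d\zeta|^2$ is a smooth metric on $S^2$. Equation (\ref{con}) becomes
\be
P^2=4b^2+\Big[-\frac{2\Delta W}W+\frac{|\partial W|^2-|\partial\chi|^2}{W^2}\Big]\,.
\ee
The bracket vanishes wherever $W+i\chi$ is holomorphic, so it is supported in
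$7\le r\le8$. There $b$ has a positive lower bound, and the bracket tends to zero
with the amplitude of $h$. For small amplitude the right-hand side is therefore
positive on this annulus. Its non-negative square root $P$ is smooth, and equals
$2b$ outside the annulus. We give $x$ the period
\be
L=\int Pe^\nu\,dy\,dz>0\,.
\ee
Then $dx+{\cal A}$ is a connection on the Hopf bundle, and the initial surface is
$S^3$. Since $\partial_t\chi=0$, there is no flux of $H$ through it, and $B$ exists
globally. For $r\le6$ the connection is flat and the data are exactly those of
(\ref{core}) at $t=-1$.

We next use the Cauchy theorem for (\ref{wm}), which is Einstein gravity coupled
to a wave map \cite{CB}. Smooth data satisfying the constraints have a smooth
development, and two solutions whose data agree on an open set agree, up to a
diffeomorphism, in its domain of dependence. We thus have a solution on a slab
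$|t+1|<\epsilon$ over $S^3$, where $t$ is the Gaussian time of $g$. The coordinates of
(\ref{core}) are Gaussian as well. For small $\epsilon$ the two solutions therefore
coincide where $r<5$, and we may define
\be\label{Mdef}
{\cal M}=\{|t+1|<\epsilon\}\ \cup\ \{r<5,\ t>-1-\epsilon,\ W>0\}\ \subset\ R\times S^3\,,
\ee
with the fields (\ref{core}) on the second set. This is a smooth solution of
(\ref{beta}). It has no closed causal curves, because $g^{tt}=-1$ everywhere. It
contains the emitter, the observer and $p$, and section three applies without
change. This proves (i) and (iii).

To prove (ii), let $\sigma(r)$ be smooth, concave and non-decreasing, with
$\sigma=r/\sqrt8$ for $r\le2$ and $\sigma=1$ for $r\ge4$. We define
\be
\Sigma_T:\quad t=T-\sigma(r)^2\,,\qquad-\epsilon<T\le0\,.
\ee
For $r\ge4$ these are Gaussian slices of the slab. For $r\le4$ we have
$\sigma\ge r/4$ and $\sigma'^2\le1/8$, and so
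\be\label{sp}
W-|\partial\sigma^2|^2\ \ge\ h+\tfrac12\sigma^2+|T|\ \ge\ \frac{r^2}{64}+|T|\,.
\ee
Positivity of the left-hand side is the condition for the slice to be spacelike.
Hence $\Sigma_T$ is a regular spacelike three-sphere for $T<0$, and $\Sigma_0$ is
regular and spacelike except on the circle $r=0$, where the emitter ends. Along a
past-directed causal curve from $\Sigma_T$, $T<0$, the function $t+\sigma^2$ decreases.
While $t>-1$ the curve stays in $r<4$ and $W\ge|T|$, so it reaches the initial
surface. The slices therefore lie in the Cauchy development.

The region $r\le4$ contributes to the volume of $\Sigma_T$, in the Einstein and string
frames respectively,
\be
L\int\sqrt{W\,(W-|\partial\sigma^2|^2)}\;dy\,dz\,,\qquad
L\int\frac{\sqrt{W-|\partial\sigma^2|^2}}W\;dy\,dz\,.
\ee
The first integrand is bounded. By (\ref{sp}), the second is at most
$W^{-1/2}\le8/r$, which is integrable. Both integrals converge, as $T\to0$, to
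finite positive values, and the rest of the slice depends smoothly on $T$. The
universe has therefore not collapsed when the singularity forms.

\section{A Ricci-flat Background}

The coupling $e^\Phi$ diverges at the singularity just described. We show here that
this is not essential, by finding a solution with $H=0$ and a constant dilaton.
The method is a Geroch transformation, which has been used before to turn Cauchy
horizons into curvature singularities \cite{Mon}.

Let $\gamma$ be a three-dimensional Lorentzian metric. Suppose that $\gamma$ and two
functions $F>0$ and $\omega$ satisfy (\ref{wm}) in three dimensions, with
$(F,\omega)$ in place of $(W,\chi)$. Then \cite{Ger}
\be\label{vac}
\hat g=F(dx+\hat A)^2+F^{-1}\gamma\,,\qquad d\hat A=F^{-2}*_\gamma d\omega
\ee
is Ricci-flat. Our solution (\ref{core}) has the form $g=\gamma+dx^2$, so $(\gamma,S)$
solves the three-dimensional equations. The choice $F+i\omega=S$ gives back
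(\ref{ori}). But $S\to1/S$ is an isometry of the target $|dS|^2/({\rm Re}\,S)^2$, and we
may equally take
\be\label{inv}
F+i\omega=1/S\,.
\ee

We need closed data for the three-dimensional system, that is, a solution of
(\ref{con}) with $P=0$. We use a stereographic coordinate $\xi$ and write
$S=(1+w)/(1-w)$ with $|w|<1$. The constraint is then
\be\label{con2}
-\Delta\nu=\frac{|\partial w|^2}{(1-|w|^2)^2}\,,
\ee
where the derivatives and the conformal factor now refer to $|d\xi|^2$. Take
$w=\varrho(|\xi|)\,\xi^2/|\xi|^2$. We set $\varrho=\eta|\xi|^2$ for $|\xi|\le7$, with $\eta>0$
small, and cut it off smoothly before $|\xi|=8$. We then add to $\varrho$ a smooth
bump supported in $9<|\xi|<10$. The integral of the right-hand side of
(\ref{con2}) is small when the bump is absent, and diverges as its height tends to
one. We fix the height so that the integral is $4\pi$.

The source in (\ref{con2}) is radial. The radial solution with $\nu(0)=0$ equals
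$-2\ln|\xi|+{\rm const}$ at large $|\xi|$, and so gives a smooth metric on $S^2$. For
$|\xi|\le7$ it is $\nu=\frac12\ln(1-|w|^2)$. Since $1-|w|^2=W|1-w|^2$, the metric there
is $W|d\zeta|^2$, with
\be
\zeta=\xi-\tfrac13\eta\,\xi^3\,,\qquad S=1+f(\zeta)\,,\qquad
f=\frac{2\eta\xi^2}{1-\eta\xi^2}=2\eta\zeta^2+O(\eta^2)\,.
\ee
For small $\eta$, $\zeta$ is a good coordinate on a region containing $r\le6$. The
function $f$ is even and real on the real axis, and
$\partial_y^2h=4\eta+O(\eta^2)$. Hence (\ref{hyp}) holds, and we can build a
three-dimensional spacetime exactly as in (\ref{Mdef}).

The two-form $F^{-2}*_\gamma d\omega$ is closed by the field equations. Its flux through
the initial sphere vanishes, since $\partial_t\omega={\rm Im}\,S^{-2}$ is odd under
$\xi\to\bar\xi$ while $F$ and $\nu$ are even. Therefore $\hat A$ exists globally, and
(\ref{vac}) is a smooth vacuum solution with initial surface $S^2\times S^1$.

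Causal curves of $\hat g$ project to causal curves of $\gamma$. Thus $t$ is still a
time function, and our results on domains of dependence carry over. The slices
$\Sigma_T$ are spacelike. Their volume density for $r\le4$ is
$|S|\sqrt{W-|\partial\sigma^2|^2}$, so the volume again has a finite nonzero limit.

The surface $y=z=0$ is fixed by the isometry $\zeta\to-\zeta$, and hence is totally
geodesic. Its metric is
\be\label{axis}
-|t|\,dt^2+\frac{dx^2}{|t|}\,,
\ee
whose curvature has magnitude $|t|^{-3}$. Every timelike curve in this surface which
approaches $t=0$ has finite length and feels divergent tidal forces.

Finally, we lift the observer and the rays (\ref{ray}) by the condition
$dx+\hat A=0$. The lifted rays are null, and we choose them to end on the lifted
observer. We must check that their starting points form a timelike curve. On $z=0$
we have $\chi=0$, $F=1/W$ and $\partial_z\omega=-h_0'/W^2$. So $d\hat A$ restricts to
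$\pm h_0'\,dy\wedge dt$, and we can take $\hat A=\pm h_0\,dt$ there. The observer is then
$x=\mp h_0(1)\,t$. An integration by parts shows that the ray labelled by $\delta$
starts at $x(\delta)=\mp\int_0^1h_0'\,(h_0-W_\delta)\,dy$. By (\ref{hb}) and (\ref{E}),
\be
\Big|\frac{dx}{d\delta}\Big|=\int_0^1h_0'E_\delta\,dy
\le\int_0^\infty\frac y{32}\Big(1+\frac y{8\sqrt\delta}\Big)^{-4}dy=\frac\delta3\,.
\ee
In the metric (\ref{axis}) a curve is timelike when $|dx/dt|<|t|=\delta$, so this
curve is timelike. It lies in the past of the lifted point $p$, which is regular.
Properties (i)--(iii) therefore hold for $\hat g$.

\section{Discussions}

The volume of a universe at a given time depends on the slicing, so (ii) alone
would say little. The invariant statement is (iii), which fails for a spacelike
crunch however it is sliced. The mechanism is simple in the ungauged model
(\ref{ori}). Our singular circle is dual to the isolated closed null geodesic of
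\cite{Ori}, and the saddle in $h$ defocuses light along the $y$ direction away from
it. The region $W<0$, in which the $\theta$ circles are timelike, is cut off by the
gauging.

The first issue we would like to address is the range of validity. Equations
(\ref{beta}) are unchanged by a constant rescaling of $G$ and $B$, and by a constant
shift of $\Phi$. The curvature and the coupling can thus be made as small as we wish
on the initial surface and along the observer's worldline. The open universe of
section three, and the region of the closed universe which contains the
singularity and the observer, are the leading form of a model that is locally
equivalent to an exactly conformal one. We have not computed the $\alpha'$
corrections to (\ref{bg}), which become large near $W=0$. The rest of the closed
universe, and the metric of section five, are established at one loop only.

The second issue is stability. For fixed $\delta$, the signal and the two worldlines
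up to its emission and reception form a compact subset of the Cauchy development.
By continuous dependence on the data \cite{CB}, an open set of initial data, with
no symmetry, lets an observer see a curvature larger than the local one by any
prescribed factor. We do not claim that the singularity itself stays naked under
perturbations, and the unbounded blueshift (\ref{E}) suggests that it does not.
Also, the spacetime (\ref{Mdef}) contains the past of $p$ but not the whole maximal
development of the closed data, and we have not shown that the latter can be
continued through $p$. Our results therefore do not contradict the generic form of
strong cosmic censorship. They make no statement about asymptotically flat
spacetimes.

Lastly, the model which we have gauged is a plane wave and not a group manifold.
Whether a gauged WZWN model can form a naked singularity in a closed universe, as
asked in \cite{NW}, is left open.

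\begin{thebibliography}{99}
\bibitem{CFMP} C.G. Callan, D. Friedan, E.J. Martinec and M.J. Perry, Nucl. Phys. B262 (1985) 593.
\bibitem{W} E. Witten, Phys. Rev. D44 (1991) 314.
\bibitem{NW} C.R. Nappi and E. Witten, Phys. Lett. B293 (1992) 309, hep-th/9206078.
\bibitem{GP} A. Giveon and A. Pasquinucci, Phys. Lett. B294 (1992) 162, hep-th/9208076.
\bibitem{EGKR} S. Elitzur, A. Giveon, D. Kutasov and E. Rabinovici, JHEP 06 (2002) 017.
\bibitem{M} N. Mohammedi, \emph{Naked singularities in four-dimensional string backgrounds}, hep-th/9304013.
\bibitem{HH} J.H. Horne and G.T. Horowitz, Phys. Rev. D48 (1993) R5457, hep-th/9307177.
\bibitem{BHKT} D.R. Brill, G.T. Horowitz, D. Kastor and J. Traschen, Phys. Rev. D49 (1994) 840.
\bibitem{MU} K. Maeda and K. Uzawa, \emph{Violation of cosmic censorship in dynamical $p$-brane systems}, arXiv:1510.01496.
\bibitem{Chr} D. Christodoulou, Ann. Math. 140 (1994) 607.
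\bibitem{Z} W. Zheng, arXiv:2605.16235 and arXiv:2609.33168.
\bibitem{RSR} I. Rodnianski and Y. Shlapentokh-Rothman, arXiv:1912.08478; Y. Shlapentokh-Rothman, arXiv:2204.09891.
\bibitem{fluid} D. Christodoulou, Commun. Math. Phys. 93 (1984) 171; Y. Guo, M. Had\v zi\'c and J. Jang, arXiv:2112.10826.
\bibitem{Cic} S. Cicortas, arXiv:2209.06134.
\bibitem{CR} S. Cicortas and I. Rodnianski, \emph{On critical collapse in the $(2+1)$-dimensional Einstein-scalar field system}, arXiv:2612.15843.
\bibitem{BH} F. Beyer and J. Hennig, \emph{An exact smooth Gowdy-symmetric generalized Taub-NUT solution}, arXiv:1401.0954.
\bibitem{P} R. Penrose, in \emph{General Relativity: An Einstein Centenary Survey}, eds. S.W. Hawking and W. Israel (Cambridge University Press, 1979).
\bibitem{Ori} A. Ori, Phys. Rev. Lett. 95 (2005) 021101, gr-qc/0503077.
\bibitem{GLP} G.W. Gibbons, H. L\"u and C.N. Pope, Phys. Rev. Lett. 94 (2005) 131602.
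\bibitem{BSU} P. Bin\'etruy, M. Sasaki and K. Uzawa, Phys. Rev. D80 (2009) 026001.
\bibitem{HHS} J.H. Horne, G.T. Horowitz and A.R. Steif, Phys. Rev. Lett. 68 (1992) 568.
\bibitem{Bu} T.H. Buscher, Phys. Lett. B201 (1988) 466; M. Ro\v cek and E. Verlinde, Nucl. Phys. B373 (1992) 630.
\bibitem{wave} D. Amati and C. Klim\v c\'\i k, Phys. Lett. B219 (1989) 443; G.T. Horowitz and A.R. Steif, Phys. Rev. Lett. 64 (1990) 260.
\bibitem{CB} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. 14 (1969) 329; Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations} (Oxford University Press, 2009); S.W. Hawking and G.F.R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), ch.~7.
\bibitem{Mon} V. Moncrief, Class. Quantum Grav. 4 (1987) 1555.
\bibitem{Ger} R. Geroch, J. Math. Phys. 12 (1971) 918; V. Moncrief, Ann. Phys. 167 (1986) 118.
\end{thebibliography}

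\end{document}
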